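# The energy of an adapted process determines its differential structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what the conditional second moments of the increments of an adapted process reveal about its evolution at small scales, when nothing is assumed about its drift. For an arbitrary càdlàg process, wherever these moments have a scaling exponent and are not carried by rare events, the Hurst index is almost everywhere $1/2$ or $1$. Wherever the infinitesimal covariance exists in this sense, the process is almost everywhere locally Brownian given its past. The proof rests on a strengthening of Lévy's theorem: a continuous adapted process with $\mathbb E[(X(t)-X(s))^2\mid\mathcal F_s]=t-s$ is a Brownian motion, with no martingale hypothesis. The same method recognizes Itô and Dirichlet processes from one-sided bounds on conditional covariances.

## 1. Introduction

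Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ be a filtered probability space satisfying the usual conditions, and let $X$ be an adapted process. This article asks which infinitesimal behaviours $X$ can have given its past, and how much information is needed to identify them. Since Kolmogorov [8], such descriptions have started from the conditional mean and the conditional second moment of the increments. Lévy's characterization of Brownian motion [4] and the martingale central limit theorem impose a hypothesis on each. We show that the second moment controls the first.

The question arises naturally in functional Itô calculus. Dupire [5] and Cont and Fournié [2] differentiate processes that are smooth functionals of the path of the noise. Leão, Ohashi and Simas [11] remove this smoothness and seek a differential description, at very small scales, of the largest possible class of Wiener functionals. Their basic assumption is *finite energy*, a bound on sums of squared increments. It is accompanied by information on the drift: a stability property for the derivative, a given decomposition for Dirichlet processes, and uniform integrability of discrete generators for Itô processes [11, Theorems 4.1–4.3]. It is natural to ask whether energy alone can produce a differential structure, and whether structures other than Itô's can occur.

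### 1.1. Main setup and contributions

Write $X(s,t)=X(t)-X(s)$ and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Our only datum is the conditional energy over deterministic intervals,
$$V(t,h)=\mathbb E_t|X(t,t+h)|^2 .$$

The main results are Theorems 4.1 and 4.2. They concern an arbitrary càdlàg adapted process in $\mathbb R^d$, at points $(t,\omega)$ where the normalized squared increments are conditionally uniformly integrable.

1. At almost every such point where $V(t,\cdot)$ is regularly varying at zero with index $2H>0$,
$$H\in\{\tfrac12,\,1\}.$$
2. At almost every such point where $h^{-1}\mathbb E_t[X(t,t+h)X(t,t+h)^\top]$ has a nonzero limit, the conditional finite-dimensional laws of $s\mapsto h^{-1/2}X(t,t+hs)$ converge to those of a Brownian motion.

Thus the scalings of Itô calculus and of ordinary calculus are the only ones that the conditional energy can have on a non-negligible set. No semimartingale, Markov, stationarity or mixing property is assumed. The hypotheses are pointwise and need hold only on a subset of $\mathbb R_+\times\Omega$.

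The second statement relies on Theorem 2.1, by which a continuous real process with $V(t,h)\equiv h$ is a Brownian motion. Section 3 gives quantitative versions in terms of
$$C(r,s,t)=\mathbb E_r[X(r,s)X(s,t)],\qquad r\le s\le t,$$
which is determined by $V$ through polarization. For a continuous real process with exponential moments, the one-sided bound
$$C(r,s,t)\le\mu^2(s-r)(t-s)$$
makes $X$ a martingale plus a drift of speed at most $\mu$, and this constant is sharp (Theorem 3.1). In particular, a bounded continuous process with conditionally nonpositively correlated increments, in the sense that $C\le0$, is a martingale. Theorem 3.2 characterizes a class of Dirichlet processes in the same way.

### 1.2. Related work and applications

Theorems 4.1 and 4.2 are modelled on the density theorems of Marstrand [12] and Preiss [16]. There, the existence of a density forces the dimension of a measure to be an integer and its tangents to be flat. We borrow from that theory the plan of blowing up at a density point and then studying the exactly homogeneous objects.

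The closest probabilistic result is due to Falconer [6]: a unique tangent process is, at almost every time, self-similar with stationary increments. That result assumes convergence in law and allows every Hurst index. Here we condition on the past and assume convergence of only one moment.

Known variants of Lévy's theorem keep a structural hypothesis, such as independent increments [15] or an associated martingale [14]. Our substitute is the positivity of the products $\prod_k(1+\theta\xi_k)$. This device comes from the Riesz products of lacunary Fourier analysis [17], and McLeish [13] uses the same products with imaginary $\theta$. We are not aware of an earlier statement of Theorem 2.1.

As an application, Corollary 4.2 shows that one of the three conditions in Dedecker and Merlevède's characterization of the conditional central limit theorem [3] follows from the other two.

The article is organized as follows. Section 2 proves the strengthened Lévy theorem. Section 3 treats Itô and Dirichlet processes. Section 4 contains the almost everywhere theory, the application, and examples showing the role of the hypotheses. The Appendix proves an integrability lemma.

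### 1.3. Notation

"Almost everywhere" refers to $Leb\times\mathbb P$. Conditional expectations of nonnegative variables may be infinite. For $\mathbb P(A)>0$ we write $\mathbb E^A=\mathbb E[\,\cdot\mid A]$. On an auxiliary filtered space, $\mathbb E_t$ refers to the filtration of that space. A real number $x$ has positive and negative parts $x^+$ and $x^-$.

## 2. Lévy's theorem without the martingale hypothesis

We allow a weak form of continuity, which will be needed for limit processes.

**Theorem 2.1.** *Let $Y$ be a real adapted process and let $a\ge0$ be a finite $\mathcal F_0$-measurable variable such that*
$$\mathbb E_s[Y(s,t)^2]=a\,(t-s),\qquad 0\le s<t. \tag{2.1}$$
*Assume that for all $s<t$, with $t_k=s+k(t-s)/n$,*
$$\max_{1\le k\le n}|Y(t_{k-1},t_k)|\to0\quad\text{in probability as }n\to\infty. \tag{2.2}$$
*Then, given $\mathcal F_s$, the increment $Y(s,t)$ is centered Gaussian with variance $a(t-s)$. In particular, if $Y$ is continuous and $a=1$, then $Y-Y(0)$ is an $\mathbb F$-Brownian motion.*

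*Proof.* Multiplying $Y-Y(0)$ by $1_{\{a\le K\}}$, we may assume $Y(0)=0$ and $a\le K$. Fix $s<t$ and $\theta\in\mathbb R$, and put
$$\xi_k=Y(t_{k-1},t_k),\qquad R_k=Y(t_k,t),\qquad P_k=\prod_{i\le k}(1+\theta\xi_i).$$
Each $P_k$ is square integrable, because the factors have bounded conditional second moments.

**STEP 1: the mean of the product.** We have
$$(1+\theta\xi_k)(1+\theta R_k)=1+\theta R_{k-1}+\theta^2\xi_kR_k. \tag{2.3}$$
By (2.1) and polarization, $\mathbb E_{t_{k-1}}[\xi_kR_k]=0$. Multiplying (2.3) by $P_{k-1}$ and summing over $k$ gives
$$\mathbb E_sP_n=1+\theta\,\mathbb E_sY(s,t). \tag{2.4}$$

**STEP 2: a bound in $L^2$.** Suppose first that $|\theta|\sqrt{K(t-s)}\le1/4$. Then $w_k=1+2\theta\,\mathbb E_{t_k}R_k$ lies in $[1/2,3/2]$. Applying (2.3) with $2\theta$, and writing $\delta=(t-s)/n$, we get
$$\mathbb E_{t_{k-1}}[(1+\theta\xi_k)^2w_k]=w_{k-1}+\theta^2\,\mathbb E_{t_{k-1}}[\xi_k^2w_k]\le(1+3\theta^2K\delta)\,w_{k-1}.$$
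Since $w_n=1$, it follows that $\mathbb E_sP_n^2\le\frac32e^{3/16}<2$.

For general $\theta$, divide $[s,t]$ into $L$ equal intervals to which this estimate applies. Successive conditioning gives $\mathbb EP_n^2\le2^L$ whenever $n$ is a multiple of $L$.

**STEP 3: positivity.** The product $P_n$ is nonnegative on $\{\max_k|\theta\xi_k|\le1\}$. By (2.4), Step 2 and (2.2),
$$\mathbb E\big(1+\theta\,\mathbb E_sY(s,t)\big)^-\le\mathbb EP_n^-\le2^{L/2}\,\mathbb P\Big(\max_k|\theta\xi_k|>1\Big)^{1/2}\to0$$
along the multiples of $L$. Hence, almost surely, $1+\theta\,\mathbb E_sY(s,t)\ge0$ for all rational $\theta$. This forces $\mathbb E_sY(s,t)=0$.

**STEP 4: conclusion.** We have shown that $Y$ is a martingale. Its càdlàg modification has no jumps, by (2.2), and its bracket is $at$, by (2.1). Therefore $\exp(i\lambda Y(t)+\lambda^2at/2)$ is a martingale for every real $\lambda$. This identifies the conditional law. ∎

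Applying the theorem to each projection $\langle u,Y\rangle$ gives the vector version.

**Corollary 2.1.** *Let $Y$ be an adapted process in $\mathbb R^d$ satisfying (2.2) and $\mathbb E_s[Y(s,t)Y(s,t)^\top]=(t-s)\Sigma$, where $\Sigma$ is $\mathcal F_0$-measurable. Then, given $\mathcal F_s$, $Y(s,t)$ is centered Gaussian with covariance $(t-s)\Sigma$.*

## 3. Differential structure from conditional covariances

In this section $X$ is real, continuous and adapted on $[0,T]$. We set $X^*=\sup_{s,t\le T}|X(s,t)|$ and use the condition
$$\mathbb E\exp(\lambda X^*)<\infty\quad\text{for every }\lambda>0. \tag{3.1}$$
By Lemma 5.1, it holds whenever $V(t,h)\le Kh$.

**Theorem 3.1.** *Assume (3.1), and suppose that for some $\mu\ge0$*
$$C(r,s,t)\le\mu^2(s-r)(t-s),\qquad 0\le r\le s\le t\le T.$$
*Then*
$$X(t)=X(0)+M(t)+\int_0^tU(s)\,ds,$$
*where $M$ is a continuous martingale and $|U|\le\mu$.*

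A Brownian motion with drift $\mu$ gives equality in both the hypothesis and the conclusion.

**Remark 3.1.** For a smooth diffusion $dX=b(X)dt+dB$, the hypothesis reduces at small scales to $b'+b^2\le\mu^2$. A function satisfying this Riccati inequality on the whole line obeys $|b|\le\mu$, since otherwise it blows up. Theorem 3.1 is a version of that fact without Markov structure.

**Theorem 3.2.** *Suppose that $V(t,h)\le Kh$ whenever $t+h\le T$. The following are equivalent.*

(i) *For some constants $K',\varepsilon>0$, one has $C(r,s,t)\le K'(t-r)^{1+\varepsilon}$ for all $r\le s\le t$.*

(ii) *One has $X=X(0)+M+N$, where $M$ is a continuous martingale and, for some constants $K'',\gamma>0$, $\mathbb E_s[N(s,t)^2]\le K''(t-s)^{1+2\gamma}$ for all $s\le t$.*

*If (i) holds with $\varepsilon\le1$, then (ii) holds for every $\gamma<\varepsilon/4$, and $N$ has Hölder paths of every order below $\frac12+\gamma$.*

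On a Brownian filtration, the increments of such a process form a martingale plus a term of finite $p$-variation for some $p<2$. This is the class treated in [11, Section 4.2]. It can therefore be recognized from second moments, without knowing a decomposition in advance.

### 3.1. Killed products

Assume (3.1). Fix $[s,s+h]\subset[0,T]$, an event $A\in\mathcal F_s$ of positive probability, $\theta\in\mathbb R$ and $n\ge1$. Put $\delta=h/n$, $t_k=s+k\delta$ and $\xi_k=X(t_{k-1},t_k)$, and define
$$P_k=\prod_{i\le k}(1+\theta\xi_i)1_{\{|\theta\xi_i|\le1\}},\qquad g_k=\mathbb E^AP_k,\qquad m(u)=\mathbb E^AX(s,s+u).$$

**Lemma 3.1.** *We have $0\le P_k\le e^{|\theta|X^*}$. For $0\le j\le n$,*
$$g_j=1+\theta m(j\delta)+\theta^2\sum_{k\le j}\mathbb E^A\big[P_{k-1}C(t_{k-1},t_k,t_j)\big]-\mathbb E^A\rho_j, \tag{3.2}$$
*where*
$$\rho_j=\sum_{k\le j}P_{k-1}1_{\{|\theta\xi_k|>1\}}(1+\theta\xi_k)\big(1+\theta X(t_k,t_j)\big).$$
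*For fixed $\theta$, $\max_j\mathbb E^A|\rho_j|\to0$ as $n\to\infty$.*

*Proof.* The bound on $P_k$ follows from $1+x\le e^x$. To obtain (3.2), take $R_k=X(t_k,t_j)$ in (2.3), multiply by $P_{k-1}$, sum over $k$ and take expectations. At most one term of $\rho_j$ is nonzero, so
$$|\rho_j|\le e^{|\theta|X^*}(1+|\theta|X^*)^2\,1_{\{\max_k|\theta\xi_k|>1\}}.$$
Continuity of $X$ and dominated convergence finish the proof. ∎

### 3.2. Proof of Theorem 3.1

It suffices to treat $\mu>0$.

**STEP 1: an integral inequality.** For $u\in[0,h]$, let $g(u)=\limsup_{n\to\infty}g_{\lfloor u/\delta\rfloor}$. This function is bounded and nonnegative. The sum in (3.2) is at most $\mu^2\delta^2\sum_{k\le j}(j-k)g_{k-1}$, and $m$ is continuous. Put $c=|\theta|\mu$ and $f=1+\theta m$. Lemma 3.1 and the reverse Fatou lemma give
$$0\le g(u)\le f(u)+c^2\int_0^u(u-r)g(r)\,dr.$$
Iterating this inequality yields
$$0\le g(h)\le f(h)+c\int_0^h\sinh(c(h-r))f(r)\,dr.$$
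The constant term of $f$ contributes $\cosh(ch)$ to the right side. Taking $\theta=\pm c/\mu$, we obtain, for every $c>0$,
$$\Big|\int_{(0,h]}\frac{m(r)}r\,\nu_c(dr)\Big|\le\mu,\qquad \nu_c(dr)=\frac{cr}{\cosh(ch)}\Big(\delta_h(dr)+c\sinh(c(h-r))\,dr\Big), \tag{3.3}$$
where $\delta_h$ is the Dirac mass at $h$. The measure $\nu_c$ has total mass $\tanh(ch)$, and it converges weakly to the Dirac mass at $0$ as $c\to\infty$.

**STEP 2: the conditional mean.** Fix $s_1<s_2<T$ and $A\in\mathcal F_{s_1}$ of positive probability. Put $h=T-s_2$ and $F(u)=\mathbb E^AX(0,u)$. For each $s\in[s_1,s_2]$, (3.3) holds with $m(r)=F(s+r)-F(s)$. Moreover,
$$\int_{s_1}^{s_2}\frac{F(s+r)-F(s)}r\,ds=\frac1r\int_0^r\big(F(s_2+u)-F(s_1+u)\big)\,du.$$
The right side is bounded and tends to $F(s_2)-F(s_1)$ as $r\to0$. Integrating (3.3) over $s$ and letting $c\to\infty$, we find
$$|\mathbb E_{s_1}X(s_1,s_2)|\le\mu(s_2-s_1).$$
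By continuity this also holds for $s_2=T$.

Both $\mu t+X(0,t)$ and $\mu t-X(0,t)$ are therefore continuous submartingales. By uniqueness in the Doob–Meyer decomposition, their increasing parts add up to $2\mu t$. The first is thus $\int_0^t(\mu+U)\,ds$ with $|U|\le\mu$. ∎

### 3.3. Proof of Theorem 3.2

If (ii) holds, then $C(r,s,t)=\mathbb E_r[X(r,s)\,\mathbb E_sN(s,t)]$, and the Cauchy–Schwarz inequality gives (i). Conversely, assume (i). We may take $\varepsilon\le1$. Fix $0<\gamma<\varepsilon/4$.

**STEP 1: the conditional mean.** For $h\le1$, apply Lemma 3.1 with
$$\theta=\pm h^{-1/2-\gamma},\qquad n=\lceil h^{-\varepsilon/2}\rceil.$$
Write $\bar g=\max_kg_k$. The covariance term in (3.2) is at most $2K'h^{\varepsilon/2-2\gamma}\bar g$.

By Lemma 5.1, $\mathbb E_{t_{k-1}}|\theta\xi_k|^p\le C_ph^{p(\varepsilon/4-\gamma)}$ for every $p\ge1$. We also have $|1+x|1_{\{|x|>1\}}\le2|x|^p$ and $\mathbb E_{t_k}|1+\theta X(t_k,t_j)|\le1+\sqrt Kh^{-\gamma}$. Hence
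$$\mathbb E^A|\rho_j|\le2nC_p\,h^{p(\varepsilon/4-\gamma)}(1+\sqrt Kh^{-\gamma})\,\bar g.$$
Choose $p$ large. There is then $h_0>0$, independent of $s$ and $A$, such that for $h\le h_0$
$$0\le g_j\le1+\theta m(j\delta)+\bar g/4,\qquad 0\le j\le n.$$

Put $x=\max_j|\theta m(j\delta)|$. The upper bound gives $\bar g\le\frac43(1+x)$. Choose $j$ and the sign of $\theta$ so that $\theta m(j\delta)=-x$. The lower bound then gives $x\le1+\frac13(1+x)$, that is, $x\le2$. Since $A$ is arbitrary, and since $V(s,h)\le Kh$ covers $h>h_0$, there is a constant $\Gamma$ such that
$$|\mathbb E_sX(s,t)|\le\Gamma(t-s)^{1/2+\gamma}. \tag{3.4}$$

**STEP 2: the decomposition.** We use the following case of Lê's stochastic sewing lemma [9, Theorem 2.1]. Let $J_{s,t}$ be $\mathcal F_t$-measurable, with
$$|J_{s,t}|\le\Gamma(t-s)^{1/2+\gamma},\qquad\mathbb E_r[J_{r,t}-J_{r,s}-J_{s,t}]=0.$$
Then, for every $p\ge2$, the Riemann sums of $J$ converge in $L^p$ to an adapted process $N$ satisfying
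$$\mathbb E_sN(s,t)=\mathbb E_sJ_{s,t},\qquad\|N(s,t)\|_p\le C_{p,\gamma}\Gamma(t-s)^{1/2+\gamma}.$$

By (3.4), this applies to $J_{s,t}=\mathbb E_sX(s,t)$. Hence $X-X(0)-N$ is a martingale, and Kolmogorov's criterion gives the Hölder regularity of $N$. Finally, apply the same lemma on $[s,T]$ under $\mathbb P(\,\cdot\mid A)$, for $A\in\mathcal F_s$. The Riemann sums and the constants are unchanged, which gives the conditional bound in (ii). ∎

## 4. Infinitesimal evolution at almost every time

In this section $X$ is any càdlàg adapted process in $\mathbb R^d$, indexed by $\mathbb R_+$. We fix a right-continuous version of the conditional law of $X$ given $\mathcal F_t$, the prediction process of Knight [7]. All conditional expectations of functionals of $X$ are computed from it. They are thus defined simultaneously for all $(t,\omega)$ and $h$, and are jointly measurable.

**Definition 4.1.** The process $X$ has **exponent** $H\in(0,\infty)$ at $(t,\omega)$ if $0<V(t,h)<\infty$ for all small $h$ and
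$$\lim_{h\downarrow0}\frac{V(t,\lambda h)}{V(t,h)}=\lambda^{2H}\quad\text{for every }\lambda>0, \tag{4.1}$$
$$\lim_{R\to\infty}\limsup_{h\downarrow0}\ \mathbb E_t\Big(\frac{|X(t,t+h)|^2}{V(t,h)}-R\Big)^+=0. \tag{4.2}$$

Condition (4.2) holds, for instance, if the normalized increments have a bounded conditional moment of some order $p>2$. We write
$$X^{t,h}(s)=\frac{X(t,t+hs)}{V(t,h)^{1/2}}.$$

**Theorem 4.1.** *At almost every point where $X$ has an exponent, this exponent is $1/2$ or $1$. For each $s>0$, at almost every point with exponent $1$, $X^{t,h}(s)-sX^{t,h}(1)\to0$ in conditional probability given $\mathcal F_t$.*

**Theorem 4.2.** *Let $\phi$ be a positive function, regularly varying at zero with index $1$, for example $\phi(h)=h$. Let $E$ be the set of points where (4.2) holds and the limit*
$$\Sigma(t)=\lim_{h\downarrow0}\frac{\mathbb E_t[X(t,t+h)X(t,t+h)^\top]}{\phi(h)} \tag{4.3}$$
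*exists, is finite and is nonzero. Fix $s_1,\dots,s_m\ge0$. At almost every point of $E$, the conditional law given $\mathcal F_t$ of*
$$\big(\phi(h)^{-1/2}X(t,t+hs_i)\big)_{i\le m}$$
*converges weakly to the law of $(\Sigma(t)^{1/2}W(s_i))_{i\le m}$. Here $W$ is a standard $d$-dimensional Brownian motion and $\Sigma(t)$ is held fixed.*

Under (4.3), condition (4.2) is also necessary for the conclusion, because convergence in law together with convergence of second moments implies uniform integrability.

Applying Theorem 4.2 to the pair $(X,B)$ describes the variation of a Wiener functional with respect to its noise.

**Corollary 4.1.** *Let $B$ be a $d$-dimensional $\mathbb F$-Brownian motion and let $X$ be real. Consider the points where (4.2) holds and*
$$h^{-1}V(t,h)\to\sigma^2(t)\in(0,\infty),\qquad h^{-1}\mathbb E_t[X(t,t+h)B(t,t+h)]\to Z(t).$$
*At almost every such point, the conditional law of $h^{-1/2}(X(t,t+h),B(t,t+h))$ converges to that of*
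$$\Big(\langle Z(t),\zeta\rangle+\sqrt{\sigma^2(t)-|Z(t)|^2}\;\zeta',\ \zeta\Big),$$
*where $(\zeta,\zeta')$ is a standard Gaussian vector in $\mathbb R^d\times\mathbb R$.*

### 4.1. Processes with an exact exponent

We first treat the objects that will arise as limits. If $H<1$ and $H\ne1/2$, the conditional mean must be substantial at every scale. The conditional means at distant scales must also be nearly orthogonal. In finite dimension these two requirements are incompatible.

**Proposition 4.1.** *On a space satisfying the usual conditions, let $Y$ be an adapted process in $\mathbb R^d$. Let $H>0$ be bounded and measurable at time zero, and let $\Lambda$ be a nonnegative martingale of mean one. If*
$$\mathbb E_s|Y(s,u)|^2=\Lambda(s)(u-s)^{2H},\qquad 0\le s<u, \tag{4.4}$$
*then $H\in\{1/2,1\}$ almost surely on $\{\Lambda(0)>0\}$.*

*Proof.* The conditional Minkowski inequality for $Y(0,2)=Y(0,1)+Y(1,2)$ gives $2^H\le2$ on $\{\Lambda(0)>0\}$. Suppose that the conclusion fails. After conditioning on an event at time zero and renormalizing $Y$ and $\Lambda$, we may assume that
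$$H<1,\qquad|2^{2H-1}-1|\ge c$$
everywhere, for a constant $c>0$. For $0<h\le1$, put
$$b(h)=h^{-H}\,\mathbb E_1Y(1,1+h),\qquad\text{so that}\quad|b(h)|^2\le\Lambda(1).$$

**STEP 1: a lower bound.** Polarizing (4.4) gives
$$\mathbb E_0\langle Y(1-h,1),Y(1,1+h)\rangle=\Lambda(0)(2^{2H-1}-1)h^{2H}.$$
The left side equals $h^H\,\mathbb E_0\langle Y(1-h,1),b(h)\rangle$. By the Cauchy–Schwarz inequality, $\mathbb E_0|b(h)|^2\ge c^2\Lambda(0)$. Hence $\mathbb E|b(h)|^2\ge c^2$.

**STEP 2: distant scales are nearly orthogonal.** Fix $\ell\le1$ and put $\zeta=Y(1,1+\ell)$. For $h<\ell$, polarization gives
$$\mathbb E_1\langle Y(1,1+h),\zeta\rangle=\tfrac12\Lambda(1)\big(h^{2H}+\ell^{2H}-(\ell-h)^{2H}\big).$$
This is $o(h^H)$ almost surely, since $0<H<1$. The left side also equals
$$h^H\ell^H\langle b(h),b(\ell)\rangle+\mathbb E_1\big\langle Y(1,1+h),\,\mathbb E_{1+h}\zeta-\mathbb E_1\zeta\big\rangle.$$
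The last term is bounded in absolute value by
$$h^H\Lambda(1)^{1/2}\big(\mathbb E_1|\mathbb E_{1+h}\zeta-\mathbb E_1\zeta|^2\big)^{1/2}.$$
By right-continuity of the filtration, $\mathbb E_{1+h}\zeta\to\mathbb E_1\zeta$ in $L^2$. Therefore $\langle b(h),b(\ell)\rangle\to0$ in probability as $h\to0$.

**STEP 3: counting dimensions.** Under the probability $d\tilde{\mathbb P}=\Lambda(1)\,d\mathbb P$, the vectors $e(h)=b(h)/\Lambda(1)^{1/2}$ satisfy
$$|e(h)|\le1,\qquad\tilde{\mathbb E}|e(h)|^2\ge c^2.$$
Given $N$, Step 2 lets us choose successively $h_1>\dots>h_N$ such that $\tilde{\mathbb E}\langle e(h_i),e(h_j)\rangle^2\le1/N$ for $i\ne j$. The symmetric $d\times d$ matrix $S=\sum_ie(h_i)e(h_i)^\top$ satisfies $(\operatorname{tr}S)^2\le d\operatorname{tr}(S^2)$. Hence
$$N^2c^4\le\tilde{\mathbb E}(\operatorname{tr}S)^2\le d\sum_{i,j}\tilde{\mathbb E}\langle e(h_i),e(h_j)\rangle^2\le2dN.$$
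This is impossible for large $N$. ∎

### 4.2. Blow-ups

We prepare the proofs of both theorems at once. Let $E$ be the set of points with an exponent in the case of Theorem 4.1, and the stated set in the case of Theorem 4.2. In the latter case, every point of $E$ has exponent $1/2$.

The limit (4.1) is locally uniform in $\lambda$, by the uniform convergence theorem for regularly varying functions [1, Section 1.2]. Suprema over $h$ and $\lambda$ are measurable for the completed progressive $\sigma$-field, by the measurable projection theorem.

Fix a finite time horizon. By Egorov's theorem, we may discard from the corresponding part of $E$ a set of arbitrarily small measure, and keep a progressive set $G$ with the following properties. There are constants $K$, $\delta_R>0$ and $\eta_R\to0$, for $R\in\mathbb N$, such that on $G$ we have $1/K\le H\le K$ and, for $h\le\delta_R$,
$$0<V(t,h)<\infty,\qquad\sup_{1/R\le\lambda\le R}\Big|\frac{V(t,\lambda h)}{V(t,h)}-\lambda^{2H}\Big|\le\frac1R, \tag{4.5}$$
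$$\mathbb E_t\big(|X^{t,h}(1)|^2-R\big)^+\le\eta_R. \tag{4.6}$$
In the case of Theorem 4.2, we also arrange that (4.3) is uniform on $G$ and that $1/K\le\operatorname{tr}\Sigma\le K$ there. It suffices to prove the theorems on each such $G$.

On $G$, let $\kappa=H$ in the first case and $\kappa=(H,\Sigma)$ in the second. Put $\kappa=0$ off $G$, and write $G_t=\{\omega:(t,\omega)\in G\}$. Call $t$ **regular** if
$$\frac1h\int_t^{t+h}|\kappa(u)-\kappa(t)|\,du\to0\quad\text{almost surely.}$$
By the theorems of Lebesgue and Fubini, almost every $t$ is regular.

**Lemma 4.1.** *Let $t$ be regular, and let $A\subset G_t$ belong to $\mathcal F_t$ and have positive probability. Let $h_k\in(0,1/k]$ be $\mathcal F_t$-measurable and take rational values. Under $\mathbb P(\,\cdot\mid A)$, a subsequence of $(\kappa(t),X^{t,h_k})$ converges in finite-dimensional distributions to a pair $(\kappa,Y)$ satisfying the hypotheses of Proposition 4.1, with $\kappa$ measurable at time zero.*

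*In the case of Theorem 4.2 we also have, with $\bar\Sigma=\Sigma/\operatorname{tr}\Sigma$ and for all $s<u$ and $R$,*
$$\mathbb E_s[Y(s,u)Y(s,u)^\top]=(u-s)\bar\Sigma, \tag{4.7}$$
$$\mathbb E\big(|Y(s,u)|^2-R(u-s)\big)^+\le\eta_R(u-s). \tag{4.8}$$

We call such a pair a **blow-up at $t$**.

*Proof.* We work under $\mathbb P(\,\cdot\mid A)$, with $k$ large. Put $Y^k=X^{t,h_k}$ and $\mathcal G^k_s=\mathcal F_{t+h_ks}$. The stopping times $t+h_ks$ take countably many values, so conditional expectations at these times are given by the prediction process.

**STEP 1: uniform integrability.** Apply (4.5) and (4.6) at time $t$. For each $u$, there is a constant $c(u)$ such that
$$\limsup_k\mathbb E^A\big(|Y^k(u)|^2-Rc(u)\big)^+\le c(u)\eta_R.$$
Thus $|Y^k(u)|^2$ is uniformly integrable for large $k$. The same is then true of $|Y^k(s,u)|^2$ and of
$$\Lambda^k(s):=\frac{V(t+h_ks,h_k)}{V(t,h_k)}=\mathbb E\big[|Y^k(s,s+1)|^2\mid\mathcal G^k_s\big].$$

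**STEP 2: transfer to later times.** Regularity of $t$ and bounded convergence give
$$\int_0^L\mathbb E^A|\kappa(t+h_ks)-\kappa(t)|\,ds\to0\quad\text{for every }L.$$
Along a subsequence, the integrand tends to zero for almost every $s$. Choose a countable dense set $D\subset\mathbb R_+$ of such times, with $0\in D$.

For $s\in D$, the event $\Gamma^k_s=\{(t+h_ks,\omega)\in G\}$ has probability tending to one, because $H\ge1/K$ on $G$ and $\kappa=0$ off $G$. On $\Gamma^k_s$ we may use (4.5) at time $t+h_ks$. Its complement is negligible by Step 1. Hence, for every $u>s$,
$$\mathbb E\big[|Y^k(s,u)|^2\mid\mathcal G^k_s\big]-\Lambda^k(s)(u-s)^{2H(t)}\to0\quad\text{in }L^1. \tag{4.9}$$

In the case of Theorem 4.2, the uniform limit (4.3) gives, on $\Gamma^k_s$,
$$\mathbb E\big[Y^k(s,u)Y^k(s,u)^\top\mid\mathcal G^k_s\big]=\frac{\phi(h_k(u-s))}{V(t,h_k)}\big(\Sigma(t+h_ks)+o(1)\big).$$
The left side therefore converges in $L^1$ to $(u-s)\bar\Sigma(t)$. Applying (4.6) on $\Gamma^k_s$ then gives
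$$\limsup_k\mathbb E^A\big(|Y^k(s,u)|^2-R(u-s)\big)^+\le\eta_R(u-s).$$

**STEP 3: the limit on $D$.** By tightness, a further subsequence of $(\kappa(t),(Y^k(s),\Lambda^k(s))_{s\in D})$ converges in law to some $(\kappa,(Y(s),\Lambda(s))_{s\in D})$, with $\Lambda(0)=1$. Equip the limit with its natural filtration, including $\kappa$ at time zero.

Test (4.9) against bounded continuous functions of finitely many coordinates up to time $s$. By uniform integrability, (4.4) holds for $s<u$ in $D$. The same argument gives (4.7) and (4.8) on $D$ in the second case.

For $r<s<u$ in $D$, the conditional Minkowski inequality gives
$$\big|\Lambda(r)^{1/2}(u-r)^H-(\mathbb E_r\Lambda(s))^{1/2}(u-s)^H\big|\le\Lambda(r)^{1/2}(s-r)^H.$$
Dividing by $u^H$ and letting $u\to\infty$ shows that $\Lambda$ is a martingale on $D$.

**STEP 4: extension to all times.** For $s<u\le s+1$ in $D$, we have $\mathbb E|Y(s,u)|^2\le(u-s)^{2/K}$. Extend $Y$ to $\mathbb R_+$ by continuity in $L^2$. Replace $\Lambda$ by its right limits, and the filtration by its usual augmentation. Approximating $s$ from above and $u$ by points of $D$, we see that (4.4), (4.7) and (4.8) persist.

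Finally, for $s\in D$ and any $u\in(s,s+1]$, (4.9) gives $\limsup_k\mathbb E^A|Y^k(s,u)|^2\le(u-s)^{2/K}$. The convergence of finite-dimensional distributions therefore extends from $D$ to all times. ∎

The freedom to choose random scales $h_k$ turns statements about blow-ups into almost sure statements.

**Lemma 4.2.** *Let $t$ be regular. Let $F(\kappa,y_1,\dots,y_m)$ be bounded, continuous, and Lipschitz in $y$. Suppose that $\mathbb EF(\kappa,Y(s_1),\dots,Y(s_m))=0$ for every blow-up at $t$. Then*
$$\Psi(h):=\mathbb E_tF\big(\kappa(t),X^{t,h}(s_1),\dots,X^{t,h}(s_m)\big)\to0\quad\text{almost surely on }G_t.$$

*Proof.* The upper and lower limits of $\Psi$ are unchanged if $h$ is restricted to the rationals. Indeed, the paths are right-continuous, and $V(t,h')/V(t,h)\to1$ when $h\to0$ and $h'/h\to1$.

Suppose the claim fails. After changing the sign of $F$ if necessary, there is $\varepsilon>0$ such that $A=G_t\cap\{\limsup_{h\downarrow0}\Psi(h)>\varepsilon\}$ has positive probability. On $A$, let $h_k$ be the first rational in $(0,1/k]$, in a fixed enumeration, with $\Psi(h_k)>\varepsilon$. Lemma 4.1 gives a blow-up for which $\mathbb EF\ge\varepsilon$. This is a contradiction. ∎

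### 4.3. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* Let $t$ be regular, and suppose that $A=G_t\cap\{H(t)\notin\{1/2,1\}\}$ has positive probability. Lemma 4.1, with $h_k=1/k$, gives a blow-up in which $H\notin\{1/2,1\}$ almost surely. Since $\mathbb E\Lambda(0)=1$, this contradicts Proposition 4.1. Fubini's theorem gives the first assertion.

For the second, restrict $G$ to $\{H=1\}$. Every blow-up then satisfies $\mathbb E|Y(s,u)|^2=(u-s)^2$. Polarization gives $\mathbb E\langle Y(s),Y(1)\rangle=s$, so $Y(s)=sY(1)$ almost surely. Apply Lemma 4.2 to $F=1\wedge|y_1-sy_2|$ at the times $s$ and $1$. ∎

*Proof of Theorem 4.2.* Let $(\kappa,Y)$ be a blow-up at a regular time. Divide $[s,u]$ into $n$ intervals of length $\delta$. If $R\delta<\varepsilon^2$, then (4.8) gives
$$\mathbb P\Big(\max_k|Y(t_{k-1},t_k)|>\varepsilon\Big)\le\frac{\eta_R(u-s)}{\varepsilon^2-R\delta}.$$
Letting $n\to\infty$ and then $R\to\infty$ proves (2.2). By (4.7) and Corollary 2.1, given $\kappa$, the process $Y$ has the finite-dimensional laws of $\bar\Sigma^{1/2}W$.

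Apply Lemma 4.2 to
$$F(\kappa,y)=f(y)-\mathbb Ef\big((\bar\Sigma^{1/2}W(s_i))_{i\le m}\big),$$
where the expectation is over $W$, and $f$ runs through a countable convergence-determining family of bounded Lipschitz functions. Since $V(t,h)/\phi(h)\to\operatorname{tr}\Sigma(t)$, the theorem follows. ∎

### 4.4. The conditional central limit theorem

Let $\vartheta$ be an invertible measure-preserving map, and let $\mathcal H_i=\vartheta^{-i}\mathcal H_0$ be an increasing sequence of $\sigma$-fields. Let $\xi_0\in L^2(\mathcal H_0)$ and $S_n=\sum_{i=1}^n\xi_0\circ\vartheta^i$. Dedecker and Merlevède [3] characterize the conditional central limit theorem by three conditions:

(a) $(S_n^2/n)$ is uniformly integrable;

(b) $\mathbb E[S_n\mid\mathcal H_0]/\sqrt n\to0$ in $L^1$;

(c) $\mathbb E[S_n^2\mid\mathcal H_0]/n\to a$ in $L^1$, for some $\mathcal H_0$-measurable $a$.

**Corollary 4.2.** *Conditions (a) and (c) imply (b). They also imply that, for bounded continuous $f$,*
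$$\mathbb E[f(S_n/\sqrt n)\mid\mathcal H_0]\to\int f(\sqrt a\,x)\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx\quad\text{in }L^1.$$

*Proof.* Since $S_n\circ\vartheta=S_{n+1}-S_1$, condition (c) gives $\mathbb E[a\circ\vartheta\mid\mathcal H_0]=a$. The variables $a\circ\vartheta$ and $a$ have the same law, so equality holds in Jensen's inequality for the strictly convex function $\sqrt{1+x^2}$. Hence $a\circ\vartheta=a$.

Let $\chi_n$ be $\mathcal H_0$-measurable with $|\chi_n|\le1$. Every subsequence of
$$\big(\chi_n,\ a,\ (S_{\lfloor ns\rfloor}/\sqrt n)_{s\in\mathbb Q_+}\big)$$
has a further subsequence converging in law to some $(\chi,a,Y)$. By stationarity, (a) and (c), the limit satisfies (2.1) and (4.8) at rational times, with some $\eta_R\to0$. Here the filtration is generated by $Y$, with $(\chi,a)$ included at time zero.

Extend $Y$ as in Step 4 of Lemma 4.1. As above, (4.8) implies (2.2). By Theorem 2.1, given $(\chi,a)$, the variable $Y(1)$ is centered Gaussian with variance $a$. To conclude, take for $\chi_n$ the sign of the difference that is claimed to tend to zero. For (b), use $f(x)=x$, which is allowed by (a). ∎

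### 4.5. Examples

**Example 4.1 (jumps, and higher dimension).** Let $\beta$ be an adapted process on the unit sphere of $\mathbb R^d$ with $\mathbb E_s\beta(t)=e^{-(t-s)}\beta(s)$. Put
$$X(t)=\frac1{\sqrt2}\Big(\int_0^t\beta(u)\,du-\beta(t)\Big).$$
Since $\mathbb E_s\langle\beta(u),\beta(v)\rangle=e^{-|u-v|}$ for $u,v\ge s$, a direct computation gives
$$\mathbb E_s|X(s,s+h)|^2=h,\qquad\mathbb E_sX(s,s+h)=\sqrt2\,(1-e^{-h})\beta(s)\ne0.$$

For $d=1$, take $\beta=(-1)^N$, where $N$ is a Poisson process of rate $1/2$. Thus (2.1) does not imply the martingale property without (2.2).

For $d=2$, take $\beta=(\cos\sqrt2B,\sin\sqrt2B)$, where $B$ is a real Brownian motion. Then $X$ is a continuous Wiener functional. Thus the matrix identity in Corollary 2.1 cannot be replaced by its trace.

**Example 4.2 (centering).** For $X(t)=\int_0^t(t-u)^{H-1/2}dB(u)$, the conditional *variance* of $X(t,t+h)$ is exactly $h^{2H}/(2H)$, for every $H>0$. It is therefore essential that $V$ is centered at the present value and not at the conditional mean.

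**Example 4.3 (rare events).** Let $\tau$ be a standard exponential time and let $H>1/2$. Put $X(t)=((t-\tau)^+)^{H-1/2}$, in its own augmented filtration. On $\{t<\tau\}$,
$$V(t,h)=\int_0^h(h-u)^{2H-1}e^{-u}\,du\sim\frac{h^{2H}}{2H}.$$
Hence (4.2) cannot be dropped from Theorem 4.1, even for continuous processes.

**Example 4.4 (exceptional times).** For $X=|B|$, conditions (4.2) and (4.3) hold at every point, with $\phi(h)=h$ and $\Sigma=1$. At the zeros of $B$, the limit process is a reflected Brownian motion. The exceptional null set in Theorem 4.2 is therefore needed.

**Example 4.5 (infinite dimension).** A fractional Brownian motion, viewed as a deterministic curve in the Hilbert space $L^2$, satisfies $|X(s,t)|=|t-s|^H$. Theorem 4.1 thus fails in Hilbert space for every $H\in(0,1)\setminus\{1/2\}$.

## 5. Appendix

The following John–Nirenberg inequality is known; see [10] and the references there. We include its proof.

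**Lemma 5.1.** *Let $X$ be real, continuous and adapted, with $\mathbb E_r|X(r,t)|\le b$ for all $r\in[s,t]$, where $b>0$. Then*
$$\mathbb P\Big(\sup_{s\le r\le t}|X(s,r)|\ge4bk\ \Big|\ \mathcal F_s\Big)\le2^{-k},\qquad k\ge1.$$
*Consequently, if $V(t,h)\le Kh$ on $[0,T]$, then $\mathbb E_s|X(s,t)|^p\le C_p(t-s)^{p/2}$ for every $p\ge1$, and (3.1) holds.*

*Proof.* The hypothesis extends to stopping times in $[s,t]$ with finitely many values. By approximation from above and Fatou's lemma, it extends to all stopping times in $[s,t]$. Hence $\mathbb E[|X(\tau,\tau')|\mid\mathcal F_\tau]\le2b$ for any stopping times $s\le\tau\le\tau'\le t$.

Set $\tau_0=s$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $X$ has moved by $4b$, or $t$ if there is no such time. Each move is completed with conditional probability at most $1/2$. The event in the statement requires the first $k$ moves to be completed, which proves the tail bound.

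Taking $b=\sqrt{K(t-s)}$ gives the moment estimate. For (3.1), divide $[0,T]$ into intervals so short that $8\lambda b<\log2$. On each of them, the conditional expectation of $\exp(2\lambda\sup_r|X(s,r)|)$ is bounded by a constant. Since $X^*$ is at most twice the sum of these suprema, successive conditioning completes the proof. ∎

## References

[1] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge University Press.

[2] Cont, R. and Fournié, D.-A. (2013). Functional Itô calculus and stochastic integral representation of martingales. *Ann. Probab.* **41**, 109–133.

[3] Dedecker, J. and Merlevède, F. (2002). Necessary and sufficient conditions for the conditional central limit theorem. *Ann. Probab.* **30**, 1044–1081.

[4] Doob, J. L. (1953). *Stochastic Processes*. Wiley.

[5] Dupire, B. (2019). Functional Itô calculus. *Quant. Finance* **19**, 721–729.

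[6] Falconer, K. J. (2003). The local structure of random processes. *J. London Math. Soc.* **67**, 657–672.

[7] Knight, F. B. (1975). A predictive view of continuous time processes. *Ann. Probab.* **3**, 573–596.

[8] Kolmogorov, A. N. (1931). Über die analytischen Methoden in der Wahrscheinlichkeitsrechnung. *Math. Ann.* **104**, 415–458.

[9] Lê, K. (2020). A stochastic sewing lemma and applications. *Electron. J. Probab.* **25**. arXiv:1810.10500.

[10] Lê, K. (2022). Quantitative John–Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.

[11] Leão, D., Ohashi, A. and Simas, A. B. (2018). A weak version of path-dependent functional Itô calculus. *Ann. Probab.* **46**, 3399–3441.

[12] Marstrand, J. M. (1964). The $(\varphi,s)$ regular subsets of $n$-space. *Trans. Amer. Math. Soc.* **113**, 369–392.

[13] McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2**, 620–628.

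[14] Mishura, Y. and Valkeila, E. (2011). An extension of the Lévy characterization to fractional Brownian motion. *Ann. Probab.* **39**, 439–470.

[15] Peligrad, M. and Utev, S. (2006). Another approach to Brownian motion. *Stochastic Process. Appl.* **116**, 279–292.

[16] Preiss, D. (1987). Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities. *Ann. of Math.* **125**, 537–643.

[17] Zygmund, A. (1959). *Trigonometric Series*, 2nd ed. Cambridge University Press.
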